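\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title[The obstruction to desingularizing Einstein orbifolds]
{A short proof of the obstruction to the desingularization of Einstein $4$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozuch proved that if Einstein $4$-manifolds converge in the Gromov--Hausdorff sense to an orbifold, and if the bubbles forming at a singular point are K\"ahler and have the same orientation, then the curvature operator of the orbifold has a kernel at that point. We give a short proof of this theorem, for arbitrary trees of bubbles, without any gluing construction. The maximum principle shows that the selfdual curvature stays uniformly Lipschitz along the degeneration. Its value at the singular point can therefore be read on one smooth bubble, where integration over $2$-spheres shows that it is not invertible.
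\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a sequence of complete connected Einstein $4$-manifolds with base points, $(M_i,g_i,p_i)_i$. We call it \emph{noncollapsed} if
\begin{equation}\label{NC}
\Ric(g_i)=\Lambda_i g_i,\qquad \sup_i|\Lambda_i|<\infty,\qquad \inf_i\vol B(p_i,1)>0 .
\end{equation}
A subsequence then converges to an Einstein orbifold, and at each singular point the rescaled metrics converge to a tree of Ricci-flat ALE orbifolds, or \emph{bubbles} \cite{and,bkn,ban,cn}. A basic question, due to Anderson, is to determine which Einstein orbifolds arise in this way.

\subsection*{The obstruction}

Let $\bR$ denote the curvature operator on $2$-forms. For an oriented Einstein metric it is the direct sum of its selfdual and anti-selfdual parts, $\bR^+$ and $\bR^-$. Biquard \cite{biq1} discovered that the condition $\det\bR^+=0$ is needed at a singular point in order to glue in an Eguchi--Hanson metric. The principal result of Ozuch's paper \cite{ozu2} is that this condition is forced by Gromov--Hausdorff convergence alone, for any tree of K\"ahler bubbles with a common orientation.

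\begin{thm}[{Ozuch \cite[Section 6.2]{ozu2}; Theorem \ref{main} below}]\label{intro}
Let $(M_i,g_i,p_i)_i$ be a noncollapsed sequence of Einstein $4$-manifolds converging in the pointed Gromov--Hausdorff sense to an Einstein orbifold $(M_o,g_o,p)$, where $p$ is a singular point. Assume that, along a subsequence, the nonflat blow-up limits at $p$ are K\"ahler Ricci-flat ALE orbifolds glued in the same orientation. Then $\det\bR^+_{g_o}(p)=0$ for this orientation, and in particular
$$\det\bR_{g_o}(p)=0.$$
\end{thm}

The setting of \cite{ozu2} is that of closed manifolds with bounded Einstein constants, bounded diameter and volume bounded below. By the Bishop--Gromov inequality, these satisfy \eqref{NC} for any base points, so the statement applies at each singular point separately. Nothing is assumed about the other singular points, the depth of the tree or the relative scales of the bubbles.

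The purpose of this article is to prove Theorem \ref{intro} directly, in two steps.

First, the equations satisfied by $\bR^+$ and $\nabla\bR^+$ on an Einstein manifold do not involve $\bR^-$. The maximum principle then gives, on any relatively compact domain $U$,
$$\sup_U|\nabla\bR^+|^2\leqslant\sup_{\partial U}|\nabla\bR^+|^2+C\sup_U|\bR^+|^3$$
with a universal constant $C$. When the bubbles satisfy $\bR^+=0$, one rescaling shows that $\bR^+_{g_i}$ is bounded and Lipschitz uniformly in $i$. It is thus almost constant on the whole tree, necks included.

Second, we look at a single smooth bubble. On its universal cover, $\bR^+_{g_i}$ converges to a constant endomorphism $L$ of the space of parallel selfdual $2$-forms, with the same eigenvalues as $\bR^+_{g_o}(p)$. Since $\bR^+$ is the curvature of a connection, the image of $L$ consists of exact forms. The three K\"ahler forms of a nonflat hyperk\"ahler ALE manifold are not all exact, so $\det L=0$.

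\subsection*{Relation to earlier work}

The proof in \cite{ozu2} starts from the coordinates on the necks constructed in \cite{ozu1}. It fixes a gauge, solves the Einstein equation modulo obstructions in weighted H\"older spaces, merges each tree of K\"ahler bubbles into one ALE metric with uniform estimates, and finally computes the leading obstruction. The same gluing analysis underlies the later articles \cite{ozu3,ozu4,lo,yao}. We use none of these results. Apart from textbook material, we only quote the orbifold compactness theorem and two standard facts about ALE manifolds, all stated in Section \ref{sec1}.

We bypass the gluing-perturbation theorem of \cite{ozu2} and do not reprove it. It gives information that our method does not, such as obstructions for bubbles which are not K\"ahler \cite{ozu2,ozu4}.

Our second step has two close predecessors. Biquard observed that, for an infinitesimal Einstein deformation of a hyperk\"ahler metric, the variation of the curvature of $\Lambda^+$ is exact, and that it is constant for the deformations occurring in his gluing \cite[Sections 1 and 3]{biq2}. Proposition \ref{exact} is a version of this observation for actual sequences of metrics, with no expansion assumed. Fine \cite{fine} used the symplectic geometry of twistor spaces to exclude hyperk\"ahler ALE bubbles under a pointwise curvature inequality along the sequence, which for Einstein metrics says that $\bR^+$ is definite.

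The tools themselves are classical. The gradient estimate is Bernstein's method, in the form familiar from Shi's estimates \cite{shi}, and Lemma \ref{sphere} is the formula for the variation of holonomy. Lemma \ref{nonexact} follows from Kronheimer's classification \cite{kro1,kro2}; we prove it directly, using a function studied by Biquard and Hein \cite{bh}. Our contribution is to observe that $\bR^+$ can be controlled across the whole tree without controlling the metric, and that this is enough.

\subsection*{Outline of the paper}

Section \ref{sec1} fixes the definitions and states the quoted results. In Section \ref{sec2} we prove the uniform Lipschitz bound on $\bR^+$. Section \ref{sec3} contains two lemmas on periods of selfdual forms. We prove the theorem in Section \ref{sec4}, with a lower bound on the dimension of the kernel. In Section \ref{sec5} we deduce the obstruction under a topological assumption.

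\section{Orbifold limits, bubbles and selfdual curvature}\label{sec1}

\subsection{Einstein orbifolds and ALE spaces}

The first two results below were proved under an $L^2$ bound on the curvature, which is automatic by \cite{cn}.

\begin{thm}[\cite{and,bkn,cn}]\label{compactness}
Any noncollapsed sequence of Einstein $4$-manifolds $(M_i,g_i,x_i)_i$ has a subsequence converging in the pointed Gromov--Hausdorff sense to a complete Einstein $4$-orbifold $(X,g,x)$ with isolated singularities. Moreover:
\begin{enumerate}
\item on the regular part $X_{\mathrm{reg}}$, the convergence is realized by embeddings $\phi_i:\Omega_i\to M_i$ of open sets exhausting $X_{\mathrm{reg}}$, and $\phi_i^*g_i\to g$ in $C^\infty_{\mathrm{loc}}$;
\item if $|\Rm_{g_i}|$ is bounded on $B(x_i,\rho)$ independently of $i$, then $B(x,\rho)\subset X_{\mathrm{reg}}$.
\end{enumerate}
\end{thm}

A complete $4$-manifold $(N,g_b)$ is \emph{ALE} if the complement of a compact set is identified with the complement of a ball in $\mathbb{R}^4/\Gamma$, for a finite group $\Gamma\subset SO(4)$ acting freely on $\mathbb{S}^3$, in such a way that $g_b=g_e+O(r^{-4})$. Here $g_e$ is the Euclidean metric and $r$ is the Euclidean radius, extended to a smooth positive function on $N$. For a tensor $s$, the notation $s=O(r^{-a})$ means that $|\nabla^ls|\leqslant C_lr^{-a-l}$ at infinity for every $l\geqslant0$.

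\begin{thm}[\cite{bkn,cn}]\label{ale}
A complete Ricci-flat $4$-manifold with Euclidean volume growth, that is with $\vol B(x,\rho)\geqslant v\rho^4$ for some $v>0$ and all $\rho>0$, is ALE.
\end{thm}

\begin{thm}[{\cite[Section 8.3]{joy}}]\label{poisson}
On an ALE $4$-manifold, for any smooth function $f=O(r^{-3})$ there is a smooth function $w=O(r^{-1})$ with $\Delta w=f$.
\end{thm}

Throughout, $\Delta=\tr\nabla^2=-\nabla^*\nabla$.

\subsection{The selfdual curvature}

Let $(M,g)$ be an oriented $4$-manifold with $\Ric(g)=\Lambda g$. We identify $2$-forms, bivectors and skew-symmetric endomorphisms, with $X\wedge Y$ acting as $Z\mapsto\langle Y,Z\rangle X-\langle X,Z\rangle Y$. The curvature of $TM$ is then $\Rm(X,Y)=\bR(X\wedge Y)$, and $\bR=\Id$ on the unit sphere.

The splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$ is the decomposition of $\mathfrak{so}(4)$ into two ideals isomorphic to $\mathfrak{so}(3)$. Since $g$ is Einstein, the symmetric endomorphism $\bR$ preserves it \cite{bes}:
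$$\bR=\bR^+\oplus\bR^-,\qquad \bR^\pm=W^\pm+\tfrac{\Lambda}{3}\Id,\qquad \tr\bR^\pm=\Lambda .$$
Under a rescaling, these endomorphisms satisfy $\bR^\pm_{g/t}=t\,\bR^\pm_g$.

The curvature of the bundle $\Lambda^+$ is $F(X,Y)\sigma=[\bR(X\wedge Y),\sigma]$. For $\sigma,\tau\in\Lambda^+$, we therefore have
\begin{equation}\label{curv}
\langle F(X,Y)\sigma,\tau\rangle=\langle\bR(X\wedge Y),[\sigma,\tau]\rangle=\big(\bR^+[\sigma,\tau]\big)(X,Y).
\end{equation}
So $F$ is a universal linear function of $\bR^+$, and $\Lambda^+$ is flat exactly when $\bR^+=0$. In particular, a K\"ahler Ricci-flat metric has $\bR^+=0$ for its complex orientation, because $SU(2)$ acts trivially on $\Lambda^+$.

We will also use the Weitzenb\"ock formula for the curvature of an Einstein metric (see \cite{der}, or \cite{ham} applied to a homothetic Ricci flow):
\begin{equation}\label{weitz}
\Delta\bR^+=2\Lambda W^+-6(W^+)^2+2\tr\big((W^+)^2\big)\Id .
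\end{equation}
The coefficients play no role. Since $\Lambda=\tr\bR^+$, the right-hand side is a universal homogeneous quadratic function of $\bR^+$, and this is all we need.

\subsection{Blow-up limits}\label{setting}

Let $(M_i,g_i,p_i)_i$ be a noncollapsed sequence converging to $(M_o,g_o,p)$, with $p$ singular. Choose $\delta>0$ so small that $B(p,2\delta)$ is the quotient of a geodesic ball in an orbifold chart, with $p$ as its only singular point, and set $U_i:=B(p_i,\delta)$. By Theorem \ref{compactness}(1), for every $0<\epsilon<\delta$,
\begin{equation}\label{away}
\limsup_{i\to\infty}\ \sup_{\overline{U_i}\setminus B(p_i,\epsilon)}\big(|\Rm_{g_i}|+|\nabla\Rm_{g_i}|\big)<\infty .
\end{equation}

For $x_i\in M_i$, we write $x_i\to p$ if $d(x_i,p_i)\to0$. In this case the Bishop--Gromov inequality gives $v>0$ such that
\begin{equation}\label{volume}
\vol B(x_i,\rho)\geqslant v\rho^4\qquad\text{for all $i$ and all }0<\rho\leqslant1 .
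\end{equation}
Hence, for any positive numbers $t_i\to0$, the sequence $(M_i,g_i/t_i,x_i)_i$ is noncollapsed and Theorem \ref{compactness} applies to it.

\begin{defn}
A \emph{blow-up limit at $p$} is a limit $(N,g_b,x)$ of a subsequence of $(M_i,g_i/t_i,x_i)_i$, where $x_i\to p$ and $t_i\to0$. It is a Ricci-flat orbifold.
\end{defn}

If the $U_i$ are oriented, then along a subsequence the embeddings $\phi_i$ induce an orientation on $B(p,\delta)\setminus\{p\}$, and likewise on the regular part of any blow-up limit. We always pass to such subsequences and use these orientations. The nonflat blow-up limits are K\"ahler and \emph{glued in the same orientation} if, for small $\delta$, the $U_i$ can be oriented so that each of these limits is K\"ahler for a complex structure compatible with the induced orientation. This implies the following condition, which is the only one we use:
\begin{equation}\tag{H}\label{H}
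\text{the $U_i$ are oriented, and every blow-up limit at $p$ has $\bR^+=0$.}
\end{equation}
Note that \eqref{H} is inherited by subsequences.

\section{Uniform control of the selfdual curvature}\label{sec2}

\subsection{A gradient estimate}

We begin with an estimate which requires no information on $\bR^-$, on the volume or on the topology.

\begin{lem}\label{gradient}
There is a universal constant $C_0$ with the following property. If $U$ is a relatively compact open subset of an oriented Einstein $4$-manifold, with $\partial U\neq\emptyset$, then
$$\max_{\overline U}|\nabla\bR^+|^2\leqslant\max_{\partial U}|\nabla\bR^+|^2+C_0\max_{\overline U}|\bR^+|^3 .$$
\end{lem}

\begin{proof}
Let $S$ be a section of a vector bundle with a connection of curvature $F$. Commuting derivatives twice in an orthonormal frame, and summing over repeated indices, gives
\begin{align*}
\nabla_j\nabla_j\nabla_kS&=\nabla_j\nabla_k\nabla_jS+(\nabla_jF_{jk})S+F_{jk}\nabla_jS\\
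&=\nabla_k\Delta S+\Ric_{kj}\nabla_jS+(\nabla_jF_{jk})S+2F_{jk}\nabla_jS .
\end{align*}
The curvature of the base appears only through its Ricci tensor.

We apply this to the section $S=\bR^+$ of $\mathrm{End}(\Lambda^+)$. By \eqref{curv}, the curvature of this bundle is a universal linear function of $S$, and so is $\Ric=(\tr S)g$. By \eqref{weitz}, $\Delta S$ is a universal quadratic function of $S$. There is therefore a universal $c>0$ such that
$$|\Delta S|\leqslant c|S|^2,\qquad|\Delta\nabla S|\leqslant c|S|\,|\nabla S| .$$
Let $K:=\max_{\overline U}|S|$, which we may assume to be positive. On $U$ we have
$$\tfrac12\Delta|S|^2\geqslant|\nabla S|^2-cK^3,\qquad\tfrac12\Delta|\nabla S|^2\geqslant-cK|\nabla S|^2 .$$
The function $G:=|\nabla S|^2+2cK|S|^2$ thus satisfies
$$\tfrac12\Delta G\geqslant cK\big(|\nabla S|^2-2cK^3\big).$$
If $G$ attains its maximum over $\overline U$ at a point of $U$, then $|\nabla S|^2\leqslant2cK^3$ at that point, and $\max G\leqslant4cK^3$. Otherwise, $\max G\leqslant\max_{\partial U}|\nabla S|^2+2cK^3$. The lemma follows with $C_0=4c$.
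\end{proof}

\subsection{Control on a tree of singularities}

We return to the setting of Section \ref{setting}. Decreasing $\delta$ slightly, we may assume that the orientations extend to neighborhoods of the $\overline{U_i}$.

\begin{prop}\label{lipschitz}
Assume \eqref{H}. Then there is $C>0$ such that, for all $i$,
\begin{equation}\label{bound}
|\bR^+_{g_i}|+|\nabla\bR^+_{g_i}|\leqslant C\quad\text{on }U_i .
\end{equation}
Moreover, for any $x_i\to p$, the eigenvalues of $\bR^+_{g_i}(x_i)$ converge to those of $\bR^+_{g_o}(p)$.
\end{prop}

\begin{proof}
Let $K_i:=\max_{\overline{U_i}}|\bR^+_{g_i}|$, attained at a point $y_i$. By Lemma \ref{gradient} and \eqref{away}, there is $C_1\geqslant1$ independent of $i$ such that
\begin{equation}\label{K}
|\nabla\bR^+_{g_i}|\leqslant C_1\big(1+K_i^{3/2}\big)\quad\text{on }U_i .
\end{equation}
To prove \eqref{bound}, it is enough to bound $K_i$.

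Suppose that $K_i\to\infty$ along a subsequence. Then $y_i\to p$ by \eqref{away}. Consider the metrics $K_ig_i$. For large $i$, their unit ball around $y_i$ lies in $U_i$, and \eqref{K} gives $|\nabla\bR^+|\leqslant2C_1$ on it, while $|\bR^+|(y_i)=1$. Hence $|\bR^+|\geqslant\frac12$ on the ball of radius $\rho:=1/(4C_1)$ around $y_i$. Let $(N,g_b,y)$ be a limit of a subsequence of $(M_i,K_ig_i,y_i)_i$. Its singular points are isolated, so $B(y,\rho)$ contains a regular point. There the convergence is smooth, and $|\bR^+_{g_b}|\geqslant\frac12$. This contradicts \eqref{H} and proves \eqref{bound}.

Let now $\lambda_1\leqslant\lambda_2\leqslant\lambda_3$ denote the eigenvalues of $\bR^+$. Take $q\in B(p,\delta/2)\setminus\{p\}$ and set $q_i:=\phi_i(q)$. For large $i$, a minimizing geodesic from $x_i$ to $q_i$ lies in $U_i$. The ordered eigenvalues are $1$-Lipschitz functions of a symmetric matrix, so parallel transport along this geodesic and \eqref{bound} give $|\lambda_a(x_i)-\lambda_a(q_i)|\leqslant Cd(x_i,q_i)$. Since $\lambda_a(q_i)\to\lambda_a(q)$, we get
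$$\limsup_{i\to\infty}|\lambda_a(x_i)-\lambda_a(q)|\leqslant Cd(p,q).$$
The curvature of $g_o$ is continuous in an orbifold chart, and we conclude by letting $q\to p$.
\end{proof}

\section{Periods of selfdual forms}\label{sec3}

\subsection{An identity on $2$-spheres}

Let $(s,\theta)\in[0,\pi]\times\mathbb{R}/2\pi\mathbb{Z}$ be polar coordinates on $\mathbb{S}^2$, with the north pole at $s=0$ and the south pole at $s=\pi$.

\begin{lem}\label{sphere}
Let $f$ be a smooth map from $\mathbb{S}^2$ to an oriented Einstein $4$-manifold. Choose a selfdual form at the image of the north pole, and let $\sigma(s,\theta)$ be its parallel transport along the meridians $s\mapsto f(s,\theta)$. Define $\tau(s,\theta)$ in the same way from a selfdual form at the image of the south pole. Then
$$\int_0^{2\pi}\!\!\int_0^\pi\big(\bR^+[\sigma,\tau]\big)(\partial_sf,\partial_\theta f)\,ds\,d\theta=0 .$$
\end{lem}

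\begin{proof}
The sections $\sigma$ and $\tau$ of $f^*\Lambda^+$ are smooth on the closed cylinder $[0,\pi]\times\mathbb{R}/2\pi\mathbb{Z}$, and $\nabla_s\sigma=\nabla_s\tau=0$. By \eqref{curv}, the integrand is
$$\langle F(\partial_sf,\partial_\theta f)\sigma,\tau\rangle=\langle\nabla_s\nabla_\theta\sigma,\tau\rangle=\partial_s\langle\nabla_\theta\sigma,\tau\rangle .$$
On the circle $s=0$, both $f$ and $\sigma$ are constant, so $\nabla_\theta\sigma=0$. On the circle $s=\pi$, both $f$ and $\tau$ are constant, so $\langle\nabla_\theta\sigma,\tau\rangle=\partial_\theta\langle\sigma,\tau\rangle$, whose integral in $\theta$ vanishes.
\end{proof}

\subsection{The K\"ahler forms of a hyperk\"ahler ALE manifold}

\begin{lem}\label{nonexact}
Let $(N,g_b)$ be an oriented ALE $4$-manifold on which $\Lambda^+$ is trivialized by parallel forms. If all of these forms are exact, then $g_b$ is flat.
\end{lem}

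\begin{proof}
We have $\nabla^2r^2=2g_b+O(r^{-4})$. By Theorem \ref{poisson}, there is a function $u=r^2+O(r^{-1})$ with $\Delta u=8$. The symmetric tensor $h:=\nabla^2u-2g_b$ is traceless, and $h=O(r^{-3})$. We will show that $h=0$.

View $h$ as an endomorphism and set $h\cdot\omega:=\omega(h\,\cdot,\cdot)+\omega(\cdot,h\,\cdot)$ for a $2$-form $\omega$. In an oriented orthonormal basis in which $h$ is diagonal, with eigenvalues $\mu_1,\dots,\mu_4$ of sum zero, we have
$$h\cdot(e^1\wedge e^2+e^3\wedge e^4)=(\mu_1+\mu_2)(e^1\wedge e^2-e^3\wedge e^4),$$
and similarly after cyclic permutations of $2,3,4$. So $h\cdot\omega$ is anti-selfdual when $\omega$ is selfdual. If it vanishes for all selfdual $\omega$, then $\mu_2=\mu_3=\mu_4=-\mu_1$, and $h=0$ because the trace is zero.

Let $\omega$ be a parallel selfdual form and let $\eta:=h\cdot\omega$. By Cartan's formula,
$$d(\iota_{\nabla u}\omega)=\mathcal{L}_{\nabla u}\omega=4\omega+\eta .$$
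Since $\omega$ is exact, $\eta=d\alpha$ for a $1$-form $\alpha$ on $N$. On the end, $\eta$ also has a decaying primitive. Indeed, write $\eta=dr\wedge a(r)+b(r)$, where $a(r)$ and $b(r)$ are forms on $\mathbb{S}^3/\Gamma$. For the round metric, their $C^1$ norms are bounded by multiples of $r^{-2}$ and $r^{-1}$ respectively, and $d\eta=0$ gives $\partial_rb=d_{\mathbb{S}^3/\Gamma}\,a$. Hence $\beta:=-\int_r^\infty a(\rho)\,d\rho$ satisfies $d\beta=\eta$ and $|\beta|_{g_b}\leqslant Cr^{-2}$.

We now apply Stokes' formula on $\{r\leqslant\rho\}$, and then on the closed manifold $\{r=\rho\}$:
$$-\int_{r\leqslant\rho}|\eta|^2dv=\int_{r\leqslant\rho}\eta\wedge\eta=\int_{r=\rho}\alpha\wedge d\beta=\int_{r=\rho}\eta\wedge\beta .$$
The last integral is bounded by a multiple of $\rho^{3}\rho^{-3}\rho^{-2}$, which tends to $0$. Thus $\eta=0$ for every $\omega$, and $h=0$.

The vector field $\nabla u$ grows linearly, so it is complete, and $\mathcal{L}_{\nabla u}g_b=4g_b$. Its flow at time $1$ is an isometry between $e^4g_b$ and $g_b$. The finite number $\sup_N|\Rm_{g_b}|$ is therefore equal to $e^{-4}$ times itself, and it vanishes.
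\end{proof}

\section{The obstruction to the Gromov--Hausdorff desingularization}\label{sec4}

\subsection{The selfdual curvature on a smooth bubble}

Assume \eqref{H}, and let $(N,g_b,x)$ be a blow-up limit at $p$ without singular points. We denote its universal cover by $(\tilde N,\tilde g_b)$. By \eqref{curv}, the bundle $\Lambda^+$ of $\tilde N$ is flat. It is therefore trivialized by the $3$-dimensional space $\mathcal{H}$ of its parallel sections, which is a Lie algebra isomorphic to $\mathfrak{so}(3)$. The elements of $\mathcal{H}$ are closed forms, and we let $k(N)$ be the rank of the natural map $\mathcal{H}\to H^2(\tilde N,\mathbb{R})$.

\begin{prop}\label{exact}
There is a symmetric endomorphism $L$ of $\mathcal{H}$, with the same eigenvalues as $\bR^+_{g_o}(p)$, whose image consists of exact forms. Consequently,
$$\dim\ker\bR^+_{g_o}(p)\geqslant k(N).$$
\end{prop}

\begin{proof}
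Write $(N,g_b,x)$ as the limit of $(M_i,g_i/t_i,x_i)_i$. Let $\psi_i$ be the composition of the covering map $\tilde N\to N$ with the embedding of Theorem \ref{compactness}(1). Near any given compact subset of $\tilde N$, for large $i$, the map $\psi_i$ is an orientation-preserving local diffeomorphism into $U_i$. The Einstein metrics $h_i:=\psi_i^*g_i/t_i$ converge to $\tilde g_b$ in $C^\infty_{\mathrm{loc}}$.

Consider the endomorphisms
$$L_i:=\psi_i^*\bR^+_{g_i}=t_i^{-1}\bR^+_{h_i}$$
of $\Lambda^2T^*\tilde N$, extended by zero on the anti-selfdual forms of $h_i$. The bound \eqref{bound} becomes
$$|L_i|_{h_i}\leqslant C,\qquad|\nabla^{h_i}L_i|_{h_i}\leqslant C\sqrt{t_i}.$$
Since $h_i\to\tilde g_b$, the $L_i$ are locally bounded and $\nabla^{\tilde g_b}L_i\to0$ locally uniformly. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a parallel symmetric endomorphism $L$ of $\Lambda^+_{\tilde g_b}$, that is, to a symmetric endomorphism of $\mathcal{H}$. For any $y\in\tilde N$ we have $\psi_i(y)\to p$, so $L$ has the eigenvalues of $\bR^+_{g_o}(p)$ by Proposition \ref{lipschitz}.

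Let $\sigma,\tau\in\mathcal{H}$, and let $f:\mathbb{S}^2\to\tilde N$ be smooth. We apply Lemma \ref{sphere} to the metric $h_i$, starting from the $h_i$-selfdual parts of $\sigma$ at the north pole and of $\tau$ at the south pole. Denote the transported forms by $\sigma_i$ and $\tau_i$. After division by $t_i$, the lemma reads
$$\int_0^{2\pi}\!\!\int_0^\pi\big(L_i[\sigma_i,\tau_i]_{h_i}\big)(\partial_sf,\partial_\theta f)\,ds\,d\theta=0 .$$
The connections of the $h_i$ converge to that of $\tilde g_b$, for which $\sigma$ and $\tau$ are parallel. So $\sigma_i\to\sigma\circ f$ and $\tau_i\to\tau\circ f$ uniformly, and in the limit
$$\int_{\mathbb{S}^2}f^*\big(L[\sigma,\tau]\big)=0 .$$

Every element of $\mathfrak{so}(3)$ is a bracket. Hence, for every $\omega\in\mathcal{H}$, the closed form $L\omega$ has zero integral on all $2$-spheres. As $\tilde N$ is simply connected, these generate $H_2(\tilde N,\mathbb{Z})$ by Hurewicz's theorem, and $L\omega$ is exact by de Rham's theorem. The exact forms make up a subspace of $\mathcal{H}$ of dimension $3-k(N)$, which bounds the rank of $L$.
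\end{proof}

\subsection{Proof of the obstruction}

As explained in Section \ref{setting}, the hypothesis of Theorem \ref{intro} implies \eqref{H} along a subsequence. Since $\det\bR=\det\bR^+\det\bR^-$, the following statement contains Theorem \ref{intro}.

\begin{thm}\label{main}
Let $(M_i,g_i,p_i)_i$ be a noncollapsed sequence of Einstein $4$-manifolds converging to an Einstein orbifold $(M_o,g_o,p)$, with $p$ singular, and assume \eqref{H}. Then there is a smooth nonflat blow-up limit $N$ at $p$, and for every such limit
$$\dim\ker\bR^+_{g_o}(p)\geqslant k(N)\geqslant1 .$$
\end{thm}

\begin{proof}
Let $t_i^{-1}:=\max_{\overline{U_i}}|\Rm_{g_i}|$, attained at a point $x_i$. Since $p$ is singular, $t_i\to0$ by Theorem \ref{compactness}(2), and then $x_i\to p$ by \eqref{away}. The metrics $g_i/t_i$ satisfy $|\Rm|(x_i)=1$, and $|\Rm|\leqslant1$ on balls around $x_i$ whose radii tend to infinity. By Theorem \ref{compactness}, a subsequence converges smoothly to a nonflat blow-up limit without singular points.

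Let $N$ be any smooth nonflat blow-up limit at $p$. It has Euclidean volume growth by \eqref{volume}. So does $\tilde N$, since each ball of $\tilde N$ projects onto a ball of $N$ of the same radius. By Theorem \ref{ale}, $\tilde N$ is ALE. It is not flat, so $k(N)\geqslant1$ by Lemma \ref{nonexact}. Proposition \ref{exact} gives the remaining inequality.
\end{proof}

\begin{rem}
The Eguchi--Hanson metric has $k(N)=1$, and Biquard's desingularizations \cite{biq1} show that the kernel can then be a line. If some smooth bubble has $k(N)=3$, then $\bR^+_{g_o}(p)=0$, in agreement with the remark on generic bubbles in \cite[Section 6.1]{ozu2}.
\end{rem}

\begin{rem}
Suppose that $M_o$ is compact, that the $M_i$ are oriented, and that \eqref{H} holds at every singular point for these orientations. By Proposition \ref{lipschitz}, if $\det W^+_{g_o}>0$ everywhere, then $\det W^+_{g_i}>0$ everywhere for large $i$. This is Wu's criterion, which LeBrun and Ozuch \cite{lo} establish for their sequences by means of the gluing construction.
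\end{rem}

\section{The obstruction under a topological assumption}\label{sec5}

Condition \eqref{H} can be checked by an integral formula. This recovers the obstruction of \cite[Section 7.1]{ozu2}. For a closed oriented Einstein $4$-manifold, the Gauss--Bonnet and signature formulas give \cite{bes}
\begin{equation}\label{HT}
(2\chi+3\tau)(M)=\frac1{2\pi^2}\int_M|\bR^+|^2dv ,
\end{equation}
where $\tau$ now denotes the signature and $|\bR^+|^2=\tr\big((\bR^+)^2\big)$. For a compact oriented Einstein orbifold, the right-hand side is the orbifold characteristic number $(2\tilde\chi+3\tilde\tau)(M_o)$.

\begin{cor}\label{topological}
Let $(g_i)_i$ be a noncollapsed sequence of Einstein metrics on a closed oriented $4$-manifold $M$, converging to a compact orbifold $(M_o,g_o)$ with the induced orientation. Then
$$(2\chi+3\tau)(M)\geqslant(2\tilde\chi+3\tilde\tau)(M_o).$$
If equality holds, then $\det\bR^+_{g_o}=0$ at every singular point.
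\end{cor}

\begin{proof}
Let $(N,g_b)$ be a blow-up limit at a singular point $p$, and let $K$ and $K'$ be compact subsets of the regular parts of $M_o$ and $N$. (If $M_o$ is smooth, omit $K'$.) Their images in $M$ are disjoint for large $i$, because that of $K'$ converges to $p$. The integral in \eqref{HT} is scale invariant, so smooth convergence gives
$$2\pi^2(2\chi+3\tau)(M)\geqslant\int_K|\bR^+_{g_o}|^2dv+\int_{K'}|\bR^+_{g_b}|^2dv .$$
Letting $K$ exhaust the regular part of $M_o$ proves the inequality. In the case of equality, the last integral vanishes for all $N$ and $K'$. Then \eqref{H} holds at every singular point, and Theorem \ref{main} applies.
\end{proof}

\begin{exmp}[\cite{ozu2}]
The round orbifold $\mathbb{S}^4/\mathbb{Z}_2$ with two singular points has $\bR^+=\Id$ and $2\tilde\chi+3\tilde\tau=2$ for either orientation. Replacing both singular points by copies of $T^*\mathbb{S}^2$ in the same orientation gives a manifold $M$ with $\chi=4$ and $\tau=-2$, so that $2\chi+3\tau=2$. By Corollary \ref{topological}, no noncollapsed sequence of Einstein metrics on $M$ converges to $\mathbb{S}^4/\mathbb{Z}_2$.
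\end{exmp}

\end{document}
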